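\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\setlist{itemsep=1pt,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{On joint returns to zero of Bessel processes along a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
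\maketitle

\begin{abstract}
\noindent
We attach independent Bessel processes of dimension $\delta\in(0,1)$ to the vertices of a finite graph $K$, and study the persistence exponent $\theta_K$ of the first time at which two neighbours vanish together. We give an explicit variational formula, built from Gamma functions, which determines $\theta_K$ up to a universal factor for all $K$ and $\delta$. It is asymptotically exact, uniformly over all graphs, as $\delta\to1$ and as $\delta\to0$. It is also asymptotically exact, uniformly in $\delta$, for many families of large degree. We further show that, up to an arbitrarily small relative error, the best way to avoid joint returns is to keep some processes away from zero forever, leaving a graph of degree $O(1/(1-\delta))$. For $d$-regular graphs with $d$ large we find a phase transition at $d(1-\delta)=\lambda_c\approx1.341$. Below it, the exponent per vertex is explicit and independent of the graph. Above it, the exponent depends on the graph and is NP-hard to approximate.
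\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction and main result}

Let $K$ be a finite simple graph with vertex set $V$, and let $X=(X^{(v)})_{v\in V}$ be independent squared Bessel processes of dimension $\delta\in(0,1)$:
\[
X^{(v)}_0=x_v,\qquad \dd X^{(v)}_t=2\sqrt{X^{(v)}_t}\,\dd W^{(v)}_t+\delta\,\dd t .
\]
We write $\bbP_x$ for the law of $X$. Throughout the paper,
\[
\alpha:=1-\tfrac12\delta\in(\tfrac12,1),\qquad \gep:=1-\delta\in(0,1).
\]
One process started away from $0$ avoids $0$ until time $t$ with probability of order $t^{-\alpha}$. The sum of two of them is a squared Bessel process of dimension $2\delta$, so two processes avoid a joint zero with probability of order $t^{-\gep}$ (see \cite[Ch.~XI]{RY}).

We write $uv\in K$ for the edges, $|K|$ for their number, $\Delta(K)$ for the maximal degree, and $K-U$ for the graph obtained by deleting a set $U$ of vertices. Our object is the first \emph{collision} along an edge,
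\[
T_K:=\inf\{t\ge0: X_t\in\cA_K\},\qquad \cA_K:=\bigcup_{uv\in K}\{x_u=x_v=0\}.
\]

\begin{proposition}\label{p:exist}
There is $\theta_K=\theta_K(\delta)\ge0$ such that $\bbP_x(T_K>t)=t^{-\theta_K+o(1)}$ as $t\to\infty$, for every $x\notin\cA_K$.
\end{proposition}

Berger, B\'ethencourt and Tardif \cite{BBT} introduced this problem and proved Proposition~\ref{p:exist} for the complete graph on $n$ vertices, whose exponent we denote by $\theta_n$. They asked for the value of the exponent, and left the case of a general graph open, without a conjectured answer. The aim of this article is to treat all graphs at once.

\subsection{Some motivations}

\paragraph{Joint renewals.}
The zero set of $X^{(v)}$ is an $\alpha$-stable regenerative set, the scaling limit of a renewal process with tail exponent $\alpha$. The starting point of \cite{BBT} was a question of den Hollander on populations with a seed-bank, in which two individuals can interact only when both are awake. The graph records which pairs are able to interact. For one edge, the joint renewals form a renewal process and are well understood \cite{AB}. This structure is lost as soon as two edges meet.

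\paragraph{What is known.}
It is shown in \cite{BBT} that $(n-1)(1-\delta)\le\theta_n\le n\alpha-1$, with a better upper bound for $n=3$. Two predictions for large $n$ are made in \cite[\S1.3]{BBT}: that $\theta_n\sim n\alpha$, and that the exponent of a star with $n$ leaves tends to $\alpha$. More recently, Profeta \cite{Pro} studied the first time at which $n-1$ out of $n$ processes vanish together. He identified its exponent as the first positive pole of an explicit meromorphic function, which settles the case of $\theta_3$.

\paragraph{Mean-field approximations.}
After a time change, $\theta_K$ is the ground state energy of particles with a hard contact interaction. For $\delta$ near $1$ the contact is almost polar, as in the two-dimensional Bose gas \cite{LSY}, but here the particles have no permutation symmetry. Product approximations on graphs of large degree are known for bounded interactions \cite{BM,BH}. The regime $\Delta(K)\asymp1/\gep$ is also an analogue of the critical window for non-existence probabilities in random graphs \cite{JPPS,KP}.

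\subsection{Main results: joint returns to zero along a graph}

For $0\le z<\alpha$ and $m\ge0$, set
\begin{equation}\label{e:hJ}
h_\alpha(z):=\frac{z\,\Gamma(\alpha-z)}{\Gamma(\alpha)\Gamma(1-z)},\qquad
J_\alpha(m):=\sup_{0\le z<\alpha}\{z-m\,h_\alpha(z)\}.
\end{equation}
The quantity $J_\alpha(m)$ is the cost, for one process, of reducing its density at zero by a factor $m\le1$. It decreases from $J_\alpha(0)=\alpha$ to $J_\alpha(1)=0$. Define
\begin{equation}\label{e:Theta}
\Theta_K:=\min_{m\in[0,1]^V}\cH_K(m),\qquad
\cH_K(m):=\sum_{v\in V}J_\alpha(m_v)+(1-\delta)\sum_{uv\in K}m_um_v .
\end{equation}
Let also $\tau_D(K):=\min\{|U|:\Delta(K-U)\le D\}$, so that $\tau(K):=\tau_0(K)$ is the vertex cover number.

\begin{theorem}\label{t:main}
There is a universal constant $C$ such that $C^{-1}\Theta_K\le\theta_K\le C\Theta_K$ for all $K$ and $\delta$. Moreover, let $K_j$ be any graphs with at least one edge and $\delta_j\in(0,1)$ any dimensions. Then
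\[
\theta_{K_j}(\delta_j)\,/\,\Theta_{K_j}(\delta_j)\longrightarrow1
\]
in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\delta_j\to1$.
\item $\delta_j\to0$. Both quantities are then equivalent to $\tau(K_j)$.
\item $\tau_D(K_j)/\tau(K_j)\to1$ for every fixed $D$. If also $\limsup\delta_j<1$, both quantities are equivalent to $(1-\frac12\delta_j)\tau(K_j)$.
\end{enumerate}
\end{theorem}

In (a) and (b), nothing is assumed about the size or the degrees of the graphs. Our second result also covers all the remaining cases. Say that a process is \emph{frozen} if it never touches $0$, which costs $\alpha$ in the exponent. Freezing a set $U$ gives
\begin{equation}\label{e:freeze}
\theta_K\le\alpha|U|+\theta_{K-U}.
\end{equation}
For a well-chosen $U$, this is almost an equality and the remaining graph has bounded degree.

\begin{theorem}\label{t:red}
For every $\eta>0$ there is $\Lambda<\infty$ with the following property. For every graph $K$ and every $\delta\in(0,1)$, there is $U\subset V$ such that
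\[
\Delta(K-U)\le\frac{\Lambda}{1-\delta}\qquad\text{and}\qquad
\theta_K\ge(1-\eta)\big(\alpha|U|+\theta_{K-U}\big).
\]
\end{theorem}

We give three consequences. The first two contain the predictions of \cite{BBT} recalled above.

\begin{corollary}\label{c:fixed}
Fix $\delta\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item The exponent of the star with $n$ leaves tends to $\alpha$ as $n\to\infty$.
\item Along graphs with $|V|\to\infty$, one has $\theta_K\sim\alpha|V|$ if and only if the independence number of $K$ is $o(|V|)$.
\item Along $d$-regular bipartite graphs with $d\to\infty$, one has $\theta_K\sim\frac12\alpha|V|$.
\item It is NP-hard to approximate $\theta_K$ within a factor $1.36$.
\end{enumerate}
\end{corollary}

For $\lambda>0$, let
\begin{equation}\label{e:F}
F_\alpha(\lambda):=\min_{m\in[0,1]}\big\{J_\alpha(m)+\tfrac12\lambda m^2\big\}
=z-\frac{h_\alpha(z)}{2h_\alpha'(z)},\qquad\text{where } h_\alpha(z)h_\alpha'(z)=\lambda .
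\end{equation}
This function behaves like $\lambda/2$ near $0$ and tends to $\alpha$ at infinity.

\begin{corollary}\label{c:complete}
As $n\to\infty$, uniformly in $\delta\in(0,1)$, we have $\theta_n=(1+o(1))\,n\,F_\alpha\big(n(1-\delta)\big)$.
\end{corollary}

Finally, let $\psi=\Gamma'/\Gamma$, let $z_c$ be the unique root in $(0,\frac12)$ of $\psi'(\frac12-z)-\psi'(1-z)=z^{-2}$, and set
\[
\lambda_c:=h_{1/2}(z_c)h_{1/2}'(z_c)\approx1.341,\qquad
F^{\rm bip}(\lambda):=\tfrac12\min_{a,b\in[0,1]}\big\{J_{1/2}(a)+J_{1/2}(b)+\lambda ab\big\}.
\]

\begin{corollary}\label{c:regular}
Fix $\lambda>0$. Consider $d$-regular graphs $K$ with $d\to\infty$ and $\delta=1-\lambda/d$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda\le\lambda_c$, then $\theta_K/|V|\to F_{1/2}(\lambda)=F^{\rm bip}(\lambda)$, whatever the graphs.
\item If $\lambda>\lambda_c$, then $\theta_K/|V|$ tends to $F_{1/2}(\lambda)$ for complete graphs, and to $F^{\rm bip}(\lambda)<F_{1/2}(\lambda)$ for bipartite graphs. The function $F^{\rm bip}$ is not analytic at $\lambda_c$.
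\item If $\lambda>\lambda_c$, there is $c>0$ such that, for every large $d$, it is NP-hard to approximate $\theta_K$ within a factor $1+c$ on $d$-regular graphs.
\end{enumerate}
\end{corollary}

\subsection{First comments and some questions}

\paragraph{About the form of the answer.}
The hardness statements show that the minimisation in \eqref{e:Theta} cannot be replaced by an efficiently computable expression, unless P${}={}$NP. The transition at $\lambda_c$ is a symmetry breaking: above it, the two sides of a bipartite graph prefer to visit zero at different rates. This parallels the computational threshold of the hard-core model \cite{We,Sly}.

\paragraph{About what remains open.}
We do not obtain an exact value when $\delta$ is fixed and the graph has bounded degree; for instance, we have no formula for $\theta_4$. In this regime $\Theta_K$ gives only the order of magnitude: for one edge, $\Theta_K<\gep=\theta_K$. Theorem~\ref{t:red} reduces the problem at fixed $\delta$ to this case. We also leave open whether there is a transition in $\delta$ on a lattice of fixed dimension, and we do not treat discrete renewal processes.

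\subsection{Organisation of the rest of the paper}

\begin{itemize}
\item Section~\ref{s:comments} collects elementary facts on \eqref{e:Theta} and deduces the corollaries from Theorem~\ref{t:main}.
\item Section~\ref{s:prelim} proves Proposition~\ref{p:exist} and some inequalities for one and two particles, and outlines the strategy.
\item Section~\ref{s:proof} proves Theorems~\ref{t:main} and~\ref{t:red}.
\item Appendix~\ref{s:app} contains the calculations that identify $\lambda_c$.
\end{itemize}

\section{Various comments and consequences}\label{s:comments}

\subsection{About the variational problem}

We drop the index $\alpha$ when there is no ambiguity. Expanding the Beta integral gives
\begin{equation}\label{e:series}
h(z)=\frac{\sin\pi\alpha}{\pi}\sum_{k\ge0}\frac{(\alpha)_k}{k!}\,\frac{z}{k+\alpha-z},
\end{equation}
where $(\alpha)_k$ is the rising factorial. Hence $h'$ increases strictly from $h'(0)=1$ to $\infty$. For $m\in(0,1]$, the supremum in \eqref{e:hJ} is attained where $h'(z)=1/m$, and $J'(m)=-h(z)$. This gives the second expression in \eqref{e:F}. The function $J$ is continuous, non-increasing, strictly convex on $[0,1]$ and zero on $[1,\infty)$. As $\alpha\downarrow\frac12$, we have $J_\alpha\to J_{1/2}$ pointwise, hence uniformly by monotonicity.

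\begin{lemma}\label{l:J}
Let $\eta\in(0,1)$ and $m_\eta:=\eta^2/8$.
\begin{enumerate}[label=(\roman*)]
\item If $J(m)<(1-\eta)\alpha$, then $m\ge m_\eta$.
\item If $m$ minimises $\cH_K$ and $U:=\{v:J(m_v)\ge(1-\eta)\alpha\}$, then $\Delta(K-U)\le m_\eta^{-2}/\gep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $z=(1-\eta/2)\alpha$. Since $1\le\Gamma(y)\le1/y$ on $(0,1]$, we have $h(z)\le2/\eta$. The assumption in (i) gives $mh(z)>\eta\alpha/2$, so $m\ge\eta^2/8$. For (ii), replacing $m_v$ by $0$ cannot decrease $\cH_K$, so $\gep m_v\sum_{u\sim v}m_u\le\alpha\le1$. Now use (i).
\end{proof}

\subsection{Graphs of large degree}

\begin{proof}[Proof of Corollary~\ref{c:fixed}]
For (i)--(iii) we check condition (c) of Theorem~\ref{t:main}. A star with more than $D$ leaves has $\tau_D=\tau=1$. If $\iota$ is the independence number, then $\tau=|V|-\iota$, and $|V|-\tau_D\le(D+1)\iota$ by greedy colouring. This gives the ``if'' part of (ii). The converse follows from $\theta_K\le\alpha\tau$, a case of \eqref{e:freeze}. A $d$-regular bipartite graph has $\tau=|V|/2$, and counting edges gives $d|V|/2\le d\tau_D+D|V|/2$.

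For (iv), let $G[k]$ be obtained from a graph $G$ by replacing each vertex by $k$ copies and each edge by a complete bipartite graph. If $\Delta(G[k]-U)\le D$, the vertices of $G$ with more than $D$ copies outside $U$ form an independent set. Therefore
\[
(k-D)\tau(G)\le\tau_D(G[k])\le\tau(G[k])\le k\tau(G),
\]
and $\theta_{G[k]}\sim\alpha k\tau(G)$ as $k\to\infty$, uniformly in $G$. Approximating $\tau(G)$ within any factor below $10\sqrt5-21>1.36$ is NP-hard \cite{DS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:complete}]
Complete graphs satisfy (c), and $\delta_j$ is arbitrary there, so it suffices to estimate $\Theta_K$. Constant vectors give $\Theta_K\le nF_\alpha(n\gep)$. Conversely, let $\bar m$ be the mean of $m\in[0,1]^V$. By convexity and the bound $n\bar m\le n^{3/2}\bar m^2+n^{1/2}$,
\[
\cH_K(m)\ge nJ(\bar m)+\tfrac\gep2(n^2\bar m^2-n\bar m)\ge(1-n^{-1/2})\,nF_\alpha(n\gep)-\tfrac\gep2n^{1/2}.
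\]
Lemma~\ref{l:J}(i) with $\eta=\frac12$ gives $F_\alpha(n\gep)\ge c\gep$ for a universal $c>0$, which concludes the proof.
\end{proof}

\subsection{The phase transition on regular graphs}\label{s:reg}

Let $\Psi_\lambda(a,b):=J_{1/2}(a)+J_{1/2}(b)+\lambda ab$ on $[0,1]^2$. The next lemma is proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:two}
If $\lambda\le\lambda_c$, then $\Psi_\lambda$ has a unique minimiser, which lies on the diagonal. If $\lambda>\lambda_c$, it has exactly two minimisers $(a,b)$ and $(b,a)$, with $a\ne b$.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{c:regular}]
By Theorem~\ref{t:main}(a) we may replace $\theta_K$ by $\Theta_K$. We may also replace $J_\alpha$ by $J_{1/2}$, at a cost $o(|V|)$. Then $\cH_K(m)$ becomes $d^{-1}\sum_{uv\in K}\Psi_\lambda(m_u,m_v)$. Its minimum lies between $|V|F^{\rm bip}(\lambda)$ and $|V|F_{1/2}(\lambda)$, and equals the former for bipartite graphs. Lemma~\ref{l:two} and Corollary~\ref{c:complete} give the limits in (i) and (ii). By \eqref{e:F}, $F_{1/2}$ is analytic on $(0,\infty)$. As $F^{\rm bip}$ agrees with it exactly on $(0,\lambda_c]$, it is not analytic at $\lambda_c$.

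For (iii) we use two-phase gadgets, in the spirit of \cite{Sly}. For a cubic graph $G$ with $N$ vertices, let $u(G)$ be the least number of edges left uncut by a bipartition. There is $c_0>0$ such that approximating $u(G)$ within an additive error $c_0N$ is NP-hard \cite{BK}. Fix $t\in(0,\frac14)$, and let $s=\lfloor td\rfloor$ and $k=d-3s$. Replace each vertex $i$ of $G$ by a complete bipartite graph with sides $A_i,B_i$ of size $k$. For each edge $ij$, add $s$-regular bipartite graphs between $A_i$ and $A_j$ and between $B_i$ and $B_j$; call these the cross edges. The resulting graph $K$ is $d$-regular. Writing $\operatorname{av}$ for an average, we have as $d\to\infty$, uniformly in $G$ and $m$,
\[
\frac{\cH_K(m)}{kN}=P(m)+\lambda t\,Q(m)+o(1),
\]
where
\begin{align*}
P(m)&=\frac1N\sum_i\Big(\operatorname{av}_{A_i}J_{1/2}(m)+\operatorname{av}_{B_i}J_{1/2}(m)+\lambda\operatorname{av}_{A_i}(m)\operatorname{av}_{B_i}(m)\Big),\\
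Q(m)&=\frac1{skN}\sum_{uv\text{ cross}}m_um_v-\frac3N\sum_i\operatorname{av}_{A_i}(m)\operatorname{av}_{B_i}(m).
\end{align*}
Call $m$ \emph{pure} if, for each $i$, it equals $a$ on one of $A_i,B_i$ and $b$ on the other. A pure vector defines a bipartition of $G$. It has $P=2F^{\rm bip}(\lambda)$, and $Q$ equals $(a-b)^2/N$ times the number of uncut edges.

Each summand of $P$ is a weakly continuous function of two empirical measures on $[0,1]$. By strict convexity and Lemma~\ref{l:two}, it is minimal only at the two pure choices. Since $|Q|\le3$, a minimiser of $P+\lambda tQ$ satisfies $P\le2F^{\rm bip}(\lambda)+6\lambda t$. By compactness and Markov's inequality, its mean distance per vertex to the set of pure vectors tends to $0$ with $t$, uniformly in $G$ and $d$. As $Q$ is Lipschitz for this distance,
\[
\frac{\theta_K}{kN}=2F^{\rm bip}(\lambda)+\lambda t\Big((a-b)^2\frac{u(G)}N+o_{t\to0}(1)\Big)+o_{d\to\infty}(1).
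\]
Taking $t$ small and then $d$ large proves (iii).
\end{proof}

\section{Some preliminaries}\label{s:prelim}

\subsection{Existence of the persistence exponent}

As in \cite{BBT}, we consider the Markov process $\hat X_t=e^{-t}X_{e^t-1}$. In the coordinates $r_v=(\hat X^{(v)})^{1/2}$, it is reversible for the product measure $\mu^V$ on $\bbR_+^V$, where
\[
\mu(\dd r)=\frac{2^{1-\delta/2}}{\Gamma(\delta/2)}\,r^{\delta-1}e^{-r^2/2}\,\dd r .
\]
Its Dirichlet form is
\[
\cE(f)=\sum_{v\in V}\cE_v(f),\qquad \cE_v(f)=\frac12\int(\partial_vf)^2\,\dd\mu^V ,
\]
with domain $\cF$ the closure of $C_c^\infty(\bbR_+^V)$. We write $\|\cdot\|$ for the norm of $L^2(\mu^V)$. For one particle, an orthonormal eigenbasis is given by Laguerre polynomials $\ell_k$ in $r^2/2$, with eigenvalues $k=0,1,\dots$ and $\ell_k(0)^2=(1-\alpha)_k/k!$. In particular, $\cF$ embeds compactly in $L^2$, and $\Var_\mu(\phi)\le\cE(\phi)$.

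The process killed on $\cA_K$ has the same form, restricted to the closure $\cF_K$ of $C_c^\infty(\bbR_+^V\setminus\cA_K)$. This space contains the continuous elements of $\cF$ that vanish on $\cA_K$ \cite[\S4.4]{FOT}. We show that Proposition~\ref{p:exist} holds with
\begin{equation}\label{e:var}
\theta_K=\inf\{\cE(f):f\in\cF_K,\ \|f\|=1\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:exist}]
Let $P_t$ be the killed semigroup and $p_t=P_t1$. By the comparison theorem for squared Bessel processes, $p_t$ is non-decreasing in each coordinate. Hence
\[
p_t(r)\,\mu^V(\{r':r'\ge r\})\le(1,P_t1)\le e^{-\theta_Kt},
\]
which gives the upper bound. Next, let $f\in C_c^\infty(\bbR_+^V\setminus\cA_K)$ have norm $1$, and let $y$ dominate its support. Jensen's inequality for the spectral measure gives $e^{-t\cE(f)}\le(f,P_tf)\le\|f\|_\infty^2p_t(y)$. Thus the tail of $T_K$ is at least $ct^{-\cE(f)}$ from one starting point. By scaling and comparison, the same holds from any point with positive coordinates. From any $x\notin\cA_K$, such points are reached before $T_K$ with positive probability. Optimising over $f$ concludes the proof.
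\end{proof}

Freezing all coordinates in $U$ in \eqref{e:var} gives
\begin{equation}\label{e:slice}
\sum_{v\notin U}\cE_v(f)\ge\theta_{K-U}\|f\|^2\qquad(f\in\cF_K).
\end{equation}
Inequalities of this kind, obtained by integrating over slices, are proved for smooth $f$ and extend to $\cF_K$ by density. We use this without further mention.

\subsection{One particle}

For $\beta\ge1$, let
\[
w(r):=\beta^{\delta/2}e^{-(\beta-1)r^2/2}.
\]
Then $w\mu$ is the image of $\mu$ under $r\mapsto r/\sqrt\beta$. We have $w\le\beta^{\delta/2}\le\sqrt\beta$ and $|w'|\le\beta$.

\begin{lemma}\label{l:one}
Let $\phi$ be a function of one variable in $\cF$.
\begin{enumerate}[label=(\roman*)]
\item For $0\le z<\alpha$, we have $\cE(\phi)+h(z)\phi(0)^2\ge z\|\phi\|^2$. For each $m\in(0,1]$, there is $\phi$ with $\|\phi\|=1$, $\phi(0)^2=m$ and $\cE(\phi)=J(m)$.
\item $\int(\phi-\phi(0))^2w\,\dd\mu\le\alpha^{-1}\beta^{-\alpha}\cE(\phi)$.
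\item If $\|\phi\|=1$, then $\big(\int w\phi^2\dd\mu-1\big)^2\le8\beta\,\cE(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Evaluation at $0$ is continuous on $\cF$, since $\sum_k\ell_k(0)^2/(k+1)<\infty$. For $0<z<\alpha$, let $\phi_z=\sum_k\ell_k(0)\ell_k/(k-z)$. The analytically continued Beta integral gives
\[
\phi_z(0)=\sum_k\frac{(1-\alpha)_k}{k!\,(k-z)}=\frac{\Gamma(-z)\Gamma(\alpha)}{\Gamma(\alpha-z)}=-\frac1{h(z)},
\]
and differentiating in $z$ gives $\|\phi_z\|^2=h'(z)/h(z)^2$. Also $\cE(\phi_z,\varphi)-z(\phi_z,\varphi)=\varphi(0)$ for all $\varphi\in\cF$. So $\phi_z$ is an eigenfunction of the form $\cE(\phi)+h(z)\phi(0)^2$, with eigenvalue $z$. The second eigenvalue of this form is at least $1$, so $z$ is the lowest one. The normalised eigenfunction has $\phi(0)^2=1/h'(z)=:m$ and energy $z-mh(z)=J(m)$. For $m=1$, take $\phi=1$.

(ii) Letting $z\uparrow\alpha$ in (i) gives $\alpha\|\phi-\phi(0)\|^2\le\cE(\phi)$. Apply this to $\phi(\cdot/\sqrt\beta)$ and use $w/\beta\le\beta^{-\alpha}$.

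(iii) We may assume $\phi\ge0$. Then $\|\phi-1\|^2=2-2\int\phi\,\dd\mu\le2\Var_\mu(\phi)\le2\cE(\phi)$, and $|\int w(\phi^2-1)\dd\mu|\le2\sqrt\beta\,\|\phi-1\|$.
\end{proof}

\subsection{Two particles}

The next lemma trades the hard constraint for a bounded potential, an idea due to Dyson \cite{Dy} (see \cite{LSY} for two dimensions). Its second part says that, when $\gep$ is small, almost all the energy needed for this lies very close to the corner. We write $w_v=w(r_v)$.

\begin{lemma}\label{l:pair}
Let $f\in C_c^\infty(\bbR_+^2\setminus\{0\})$. The inequality
\begin{equation}\label{e:pair}
(1-\xi)\,\gep\int w_1w_2f^2\,\dd\mu^2\le\frac1{2\beta}\int k\,w_1w_2|\nabla f|^2\,\dd\mu^2
\end{equation}
holds in the following two cases.
\begin{enumerate}[label=(\roman*)]
\item $k\equiv1$ and $\xi=0$.
\item $k=1$ on $\{r_1^2+r_2^2<R^2\}$ and $k=\kappa$ elsewhere, where $0<R<\beta^{-1/2}$, $\kappa>0$ and $\xi:=\frac{2\gep}\kappa\big(1+\log\frac1{R\sqrt\beta}\big)<1$.
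\end{enumerate}
\end{lemma}

\begin{proof}
Under $w_1w_2\mu^2$, the variable $s=(\beta(r_1^2+r_2^2))^{1/2}$ is independent of the polar angle, with density proportional to $\nu(s)=s^{1-2\gep}e^{-s^2/2}$. Also $|\nabla f|^2\ge\beta(\partial_sf)^2$. So it suffices to show $\int kg'^2\nu\ge2\gep(1-\xi)\int g^2\nu$ for $g\in C_c^\infty(0,\infty)$. For a Lipschitz function $c$, expanding $\int k\big(g'-cg/(ks)\big)^2\nu\ge0$ and integrating by parts gives
\[
\int kg'^2\nu\ge\int\Big(c+\frac{2\gep c-sc'-c^2/k}{s^2}\Big)g^2\nu .
\]
For (i), take $c=2\gep$. For (ii), let $s_0=R\sqrt\beta$ and
\[
c(s)=2\gep-\frac{4\gep^2}\kappa\log^+\frac{s\wedge1}{s_0}\in(0,2\gep].
\]
The fraction in the integrand vanishes for $s<s_0$, is non-negative for $s_0<s<1$, and is at least $-4\gep^2/\kappa$ for $s>1$. The bracket is therefore at least $2\gep(1-\xi)$.
\end{proof}

\subsection{General strategy of the proof}

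\paragraph{For the upper bound on $\bbP_x(T_K>t)$.}
We need to bound $\cE(f)$ from below. The difficulty is that the minimiser in \eqref{e:var} can be strongly correlated, for instance a mixture of many phases. We therefore perturb $\cE$ by a small concave function of the marginals. A minimiser of the perturbed problem is almost optimal, and its second-order optimality condition bounds its covariance matrix, independently of $K$. This plays the role of the conditioning in \cite{BH}, and it singles out one function $f$.

We can then adapt the graph to $f$. Vertices whose energy is close to $\alpha$, or larger, are frozen. Among the others we keep a maximal subgraph of bounded degree, and apply Lemma~\ref{l:pair} along its edges. This shows that the subgraph has few edges, so that the vertices of maximal degree can be frozen too.

\paragraph{For the lower bound on $\bbP_x(T_K>t)$.}
We insert in \eqref{e:var} a product of the optimisers of Lemma~\ref{l:one}(i), multiplied by one short-range factor for each edge, as is customary for dilute gases \cite{Dy,LSY}.

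\section{Proof of the main result}\label{s:proof}

In Sections~\ref{s:upper} and~\ref{s:lower} we fix $\eta\in(0,\frac12)$. The symbol $o(1)$ denotes a quantity bounded by a function of $\eta$ and $\gep$ alone, which tends to $0$ with $\gep$. Constants $C$ are universal.

\subsection{Upper bound on $\bbP_x(T_K>t)$}\label{s:upper}

For $f\in\cF_K$ of norm $1$, let $\bbQ=f^2\mu^V$. We write $\langle\cdot\rangle$, $\Var$ and $\Cov$ for expectation, variance and covariance under $\bbQ$, and set $a_v=\langle w_v\rangle$. Let $b_v$ be the conditional expectation of $w_v$ given all the other coordinates. Lemma~\ref{l:one}(iii), applied to slices, gives
\begin{equation}\label{e:b}
(a_v-1)^2\le\langle(b_v-1)^2\rangle\le8\beta\,\cE_v(f).
\end{equation}

\subsubsection{Selecting a weakly correlated function}

\begin{lemma}\label{l:pure}
For every $K$ and $\beta>8$, there is $f\in\cF_K$ of norm $1$ such that $(1-8/\beta)\cE(f)\le\theta_K$ and
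\begin{equation}\label{e:pure}
\Var\Big(\sum_vc_vw_v\Big)\le\beta^2\sum_vc_v^2\qquad\text{for all }c\in\bbR^V.
\end{equation}
\end{lemma}

\begin{proof}
On the unit sphere of $\cF_K$, consider
\[
\Phi(f):=\cE(f)-\beta^{-2}\sum_v(a_v-1)^2 .
\]
By \eqref{e:b}, $(1-8/\beta)\cE\le\Phi\le\cE$. The $a_v$ are continuous in $L^2$ and $\cF$ embeds compactly in $L^2$. So $\Phi$ has a minimiser $f$, and $(1-8/\beta)\cE(f)\le\Phi(f)\le\theta_K$.

Let $g=\sum_vc_v(w_v-a_v)$. For small $t$, the functions $f_\pm=f\sqrt{1\pm tg}$ belong to $\cF_K$ and have norm $1$. When we average their energies, the cross terms cancel (this is the IMS localisation formula \cite{CFKS}), and
\[
\tfrac12\big(\cE(f_+)+\cE(f_-)\big)=\cE(f)+\frac{t^2}8\Big\langle\frac{|\nabla g|^2}{1-t^2g^2}\Big\rangle .
\]
Moreover $a_v(f_\pm)=a_v\pm t\Cov(w_v,g)$. The inequality $\Phi(f_+)+\Phi(f_-)\ge2\Phi(f)$ gives, as $t\to0$,
\[
\beta^{-2}\sum_v\Cov(w_v,g)^2\le\tfrac18\langle|\nabla g|^2\rangle\le\tfrac18\beta^2\sum_vc_v^2 .
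\]
Hence the covariance matrix of $(w_v)_{v\in V}$ has operator norm at most $\beta^2$.
\end{proof}

\subsubsection{Selecting a subgraph}

Let $\beta\ge8/\eta$ and an integer $D\ge1$ be given; they are chosen below. Fix $f$ as in Lemma~\ref{l:pure}, and write $\cE=\cE(f)$ and $\cE_v=\cE_v(f)$. Thus
\begin{equation}\label{e:near}
(1-\eta)\cE\le\theta_K .
\end{equation}
Let $m_v=\int f^2|_{r_v=0}\,\dd\mu^{V\setminus v}$ be the density at zero of the $v$-th marginal of $\bbQ$. Integrating Lemma~\ref{l:one}(i)--(ii) over slices gives
\begin{equation}\label{e:trace}
\cE_v\ge J(m_v),\qquad|\sqrt{a_v}-\sqrt{m_v}|\le\big(\alpha^{-1}\beta^{-\alpha}\cE_v\big)^{1/2}.
\end{equation}
Define
\[
U_0:=\{v:\cE_v\ge(1-\eta)\alpha\},\qquad A:=V\setminus U_0 .
\]
The second inequality in \eqref{e:trace} holds for the same $f$ with any value $\beta\ge1$ in the definition of $w$. We use it with the value $1$, with our $\beta$, and with $R^{-2}$ for $R\le1$. Together with Lemma~\ref{l:J}(i), this gives for $v\in A$
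\begin{equation}\label{e:active}
m_\eta\le m_v\le4,\qquad a_v\le9,\qquad|a_v-m_v|\le5\beta^{-1/4},\qquad\bbQ(r_v<R)\le15R^\delta .
\end{equation}
For the last bound, note that $w\ge e^{-1/2}R^{-\delta}$ on $[0,R]$ when $\beta=R^{-2}$.

Let $G$ be a subgraph of $K-U_0$ with vertex set $A$, maximal for inclusion subject to $\Delta(G)\le D$. In the rest of Section~\ref{s:upper}, neighbours and degrees $d_u$ refer to $G$. Let $U_1$ be the set of vertices of degree exactly $D$, and let $U=U_0\cup U_1$. By maximality,
\begin{equation}\label{e:U}
K-U\subset G,\qquad|U_1|\le2|G|/D .
\end{equation}
By \eqref{e:slice} and the definition of $U_0$,
\begin{equation}\label{e:red}
\alpha|U|+\theta_{K-U}\le(1-\eta)^{-1}\cE+|U_1| .
\end{equation}
Our goal is to choose $\beta$ and $D$ so that $|U_1|\le\eta\cE$.

Set $H_u=\sum_{v\sim u}w_v$. It does not depend on $r_u$, so \eqref{e:b} and \eqref{e:pure} give
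\[
|\Cov(w_u,H_u)|=|\Cov(b_u-1,H_u)|\le\sqrt{8\beta\cE_u}\;\beta\sqrt{d_u}.
\]
Summing over $u$ and using the Cauchy--Schwarz inequality,
\[
\Big|\sum_{uv\in G}\Cov(w_u,w_v)\Big|\le2\beta^{3/2}\sqrt{\cE|G|}\le\beta^{-1/4}|G|+\beta^4\cE .
\]
By \eqref{e:active}, $|a_ua_v-m_um_v|\le65\beta^{-1/4}$ on $A$. We obtain
\begin{equation}\label{e:mf}
\sum_{uv\in G}m_um_v\le\sum_{uv\in G}\langle w_uw_v\rangle+66\beta^{-1/4}|G|+\beta^4\cE .
\end{equation}

\subsubsection{The case of $\delta$ close to $1$}

\begin{proposition}\label{p:key}
Let $\beta=\gep^{-1/10}$ and $D=\lceil4/(\eta m_\eta^2\gep)\rceil$. Then, as $\gep\to0$,
\begin{equation}\label{e:key}
\sum_{v\in A}J(m_v)+\gep\sum_{uv\in G}m_um_v\le\sum_{v\in A}\cE_v+o(1)\big(\cE+\gep|G|\big).
\end{equation}
\end{proposition}

\begin{proof}
Assume $\delta\ge\frac12$, and let $R=\gep^4$ and $\kappa=\gep\beta^{1/4}$. In Lemma~\ref{l:pair}(ii) we then have $\xi=o(1)$. For $u\in A$, let $E_u$ be the event that $r_v<R$ for some neighbour $v$ of $u$. By \eqref{e:active}, $\bbQ(E_u)\le15\gep^2d_u$. Split $\cE_u=\cE_u'+\cE_u''$, where $\cE_u'$ is the integral over $E_u^c$ and $\cE_u''$ is the integral over $E_u$. The first part will pay for $J(m_u)$, and the second for the edges.

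The event $E_u$ does not depend on $r_u$. Applying Lemma~\ref{l:one}(i) to the slices in $E_u^c$ gives $\cE_u'+h(z)m_u\ge z(1-\bbQ(E_u))$. Optimising over $z$ and summing over $u$,
\begin{equation}\label{e:key1}
\sum_{u\in A}J(m_u)\le\sum_{u\in A}\cE_u'+30\gep^2|G| .
\end{equation}

For $uv\in G$, let $\chi_{uv}$ be the indicator of the following event:
\begin{itemize}
\item every neighbour $y\notin\{u,v\}$ of $u$ or of $v$ satisfies $r_y\ge R$;
\item $H_u-w_v\le10D$ and $H_v-w_u\le10D$.
\end{itemize}
This event depends on neither $r_u$ nor $r_v$. We have $\langle H_u\rangle\le9D$ by \eqref{e:active}, and $\Var H_u\le\beta^2D$ by \eqref{e:pure}. Chebyshev's inequality gives $\langle1-\chi_{uv}\rangle\le30\gep^2D+2\beta^2/D$. Since $w_uw_v\le\beta$ and $\gep\beta^3\to0$,
\begin{equation}\label{e:key2}
\langle w_uw_v\rangle\le\langle\chi_{uv}w_uw_v\rangle+o(1).
\end{equation}

Apply Lemma~\ref{l:pair}(ii) in the variables $(r_u,r_v)$, and call its weight $k_{uv}$. Multiply by $\chi_{uv}$, integrate over the other variables, and sum over the edges. This gives
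\[
(1-\xi)\gep\sum_{uv\in G}\langle\chi_{uv}w_uw_v\rangle\le\frac12\sum_{u\in A}\int S_u(\partial_uf)^2\dd\mu^V,\qquad
S_u:=\frac1\beta\sum_{v\sim u}\chi_{uv}k_{uv}w_uw_v .
\]
We bound $S_u$ pointwise. At most one neighbour $v$ satisfies both $\chi_{uv}=1$ and $r_u^2+r_v^2<R^2$. It contributes at most $1$, and its existence implies $E_u$. All the other terms have $k_{uv}=\kappa$ or vanish. If some $\chi_{uv}$ equals $1$, then $H_u\le10D+\sqrt\beta$. Consequently,
\[
S_u\le\ind_{E_u}+\kappa\beta^{-1/2}(10D+\sqrt\beta)=\ind_{E_u}+10\gep D\beta^{-1/4}+\kappa=\ind_{E_u}+o(1).
\]
It follows that
\begin{equation}\label{e:key3}
\gep\sum_{uv\in G}\langle\chi_{uv}w_uw_v\rangle\le\sum_{u\in A}\cE_u''+o(1)\cE .
\end{equation}
Multiply \eqref{e:mf} by $\gep$, note that $\gep\beta^4\to0$, and combine with \eqref{e:key1}--\eqref{e:key3}.
\end{proof}

Since $m_v\ge m_\eta$ on $A$, \eqref{e:key} gives $\gep|G|\le2m_\eta^{-2}\cE$ for all $\gep$ below some $\gep_1=\gep_1(\eta)$. We take $\gep_1$ small enough that also $\beta\ge8/\eta$. By \eqref{e:U} and the choice of $D$, we get $|U_1|\le\eta\cE$.

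Now evaluate $\cH_K$ at the vector equal to $0$ on $U$ and to $m_v\wedge1$ elsewhere. By \eqref{e:U} and \eqref{e:key},
\[
\Theta_K\le\alpha|U_0|+|U_1|+\sum_{v\in A}J(m_v)+\gep\sum_{uv\in G}m_um_v\le\big((1-\eta)^{-1}+\eta+o(1)\big)\cE .
\]
In view of \eqref{e:near}, and since $\eta$ is arbitrary, we have proved
\begin{equation}\label{e:liminf}
\liminf_{\delta\to1}\ \inf_K\ \theta_K/\Theta_K\ge1 ,
\end{equation}
the infimum being over graphs with at least one edge.

\subsubsection{The other dimensions, and proof of Theorem~\ref{t:red}}

Suppose now that $\gep\ge\gep_1$. Choose $\beta\ge8/\eta$ and then $D$, depending only on $\eta$, such that
\[
66\beta^{-1/4}\le\tfrac12m_\eta^2,\qquad\frac{\beta^{-\gep_1}}{\gep_1}\le\frac{\eta m_\eta^2}8,\qquad\beta^4\le\frac{\eta m_\eta^2}8D .
\]
Since $w_uw_v/\beta\le\beta^{-\gep}$, Lemma~\ref{l:pair}(i) gives $\gep\langle w_uw_v\rangle\le\beta^{-\gep}(\cE_u+\cE_v)$ for each edge. Inserting this in \eqref{e:mf},
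\[
\tfrac12m_\eta^2|G|\le\big(D\beta^{-\gep}/\gep+\beta^4\big)\cE\le\tfrac14\eta m_\eta^2D\,\cE .
\]
So $|U_1|\le\eta\cE$ in this case too.

In both cases, $\Delta(K-U)\le D\le\Lambda/\gep$ with $\Lambda$ depending only on $\eta$. By \eqref{e:red} and \eqref{e:near},
\[
\alpha|U|+\theta_{K-U}\le\big((1-\eta)^{-1}+\eta\big)(1-\eta)^{-1}\theta_K .
\]
As $\eta$ is arbitrary, Theorem~\ref{t:red} follows.\qed

\subsection{Lower bound on $\bbP_x(T_K>t)$}\label{s:lower}

We prove that
\begin{equation}\label{e:limsup}
\limsup_{\delta\to1}\ \sup_K\ \theta_K/\Theta_K\le1 .
\end{equation}
Assume $\delta\ge\frac34$. Let $m$ be a minimiser of $\cH_K$, let $U$ be as in Lemma~\ref{l:J}(ii), and let $G=K-U$, with vertex set $A$. Then $m_v\ge m_\eta$ on $A$ and $\gep\Delta(G)\le m_\eta^{-2}$. Also $\alpha|U|\le(1-\eta)^{-1}\sum_{v\in U}J(m_v)$. By \eqref{e:freeze}, it suffices to show that
\begin{equation}\label{e:goal}
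\theta_G\le(1+o(1))\Big(\sum_{v\in A}J(m_v)+\gep\sum_{uv\in G}m_um_v\Big).
\end{equation}

Let $\phi_v$ be the function associated with $m_v$ in Lemma~\ref{l:one}(i). Since $\cE(\phi_v)\le1$, the Cauchy--Schwarz inequality gives $|\phi_v(r)-\phi_v(0)|\le Cr^\alpha$ for $r\le1$. Taking $\varrho=\gep$, we therefore have
\[
\phi_v(\varrho)^2=(1+o(1))m_v,\qquad Z_v:=\int_\varrho^\infty\phi_v^2\,\dd\mu=1-o(1).
\]
Define
\[
f:=\prod_{v\in A}\phi_v(r_v\vee\varrho)\prod_{uv\in G}j_{uv},\qquad
j_{uv}:=\min\Big\{1,\Big(\frac{r_u^2+r_v^2}{\varrho^2}\Big)^{\gep}\Big\}.
\]
In polar coordinates,
\begin{equation}\label{e:j}
\frac12\int|\nabla j_{uv}|^2\dd\mu^2\le\frac{2^\gep}{\Gamma(\delta)}\,\gep\varrho^{-2\gep}=(1+o(1))\gep .
\end{equation}
Thus $f$ is continuous, has finite energy and vanishes on $\cA_G$, so $f\in\cF_G$.

Let $\bbQ=f^2\mu^A/\|f\|^2$ and $B\subset A$. Condition on the coordinates outside $B$. On the set $\{r_v\ge\varrho\text{ for all }v\in B\}$, every factor $j$ involving a vertex of $B$ equals $1$. So the conditional normalising constant is at least $\prod_{v\in B}Z_v$. Hence the law of $(r_v)_{v\in B}$ under $\bbQ$ has density with respect to $\mu^B$ at most
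\begin{equation}\label{e:dom}
\prod_{v\in B}\frac{\phi_v(r_v\vee\varrho)^2}{Z_v}\prod_{uv\in G:\ u,v\in B}j_{uv}^2 .
\end{equation}
The functions $\partial_uj_{uv}$ vanish for $r_u>\varrho$. Therefore
\[
\frac{\cE(f)}{\|f\|^2}=\frac12\sum_{u\in A}\Big\langle\Big(\frac{\phi_u'}{\phi_u}\Big)^2(r_u)\ind_{\{r_u>\varrho\}}+\Big(\sum_{v\sim u}\partial_u\log j_{uv}\Big)^2\Big\rangle .
\]
By \eqref{e:dom} with $B=\{u\}$, the first term contributes at most $\sum_uJ(m_u)/Z_u$. By \eqref{e:dom} with $B=\{u,v\}$ and by \eqref{e:j}, the diagonal part of the second term contributes at most $(1+o(1))\gep\sum_{uv\in G}m_um_v$.

It remains to bound the off-diagonal part. We have $0\le\partial_u\log j_{uv}\le2\gep r_u/(r_u^2+r_v^2)$, and this derivative vanishes unless $r_u,r_v\le\varrho$. Moreover,
\[
\int_0^\infty\frac{r}{r^2+s^2}\,s^{\delta-1}\dd s\le Cr^{\delta-1}.
\]
For distinct neighbours $v,y$ of $u$, \eqref{e:dom} with $B=\{u,v,y\}$ then gives
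\[
\langle\partial_u\log j_{uv}\;\partial_u\log j_{uy}\rangle\le C\gep^2\int_0^\varrho r^{3\delta-3}\dd r\le C\gep^2\varrho^{1/4}.
\]
There are at most $2\Delta(G)|G|$ such terms. Their sum is at most
\[
Cm_\eta^{-2}\varrho^{1/4}\gep|G|\le Cm_\eta^{-4}\varrho^{1/4}\,\gep\sum_{uv\in G}m_um_v .
\]
This proves \eqref{e:goal}, and hence \eqref{e:limsup}.

\subsection{The case of $\delta$ close to $0$}\label{s:zero}

Write $\tau=\tau(K)$. Freezing a minimal vertex cover shows that
\begin{equation}\label{e:cover}
\theta_K\le\alpha\tau\qquad\text{and}\qquad\Theta_K\le\alpha\tau .
\end{equation}
We prove matching lower bounds as $\delta\to0$, uniformly in $K$. By a theorem of Erd\H os and Gallai \cite{EG}, a graph without isolated vertices in which deleting any edge lowers $\tau$ has at most $2\tau$ vertices. Both $\theta_K$ and $\Theta_K$ can only decrease when we pass to a subgraph. So we may assume that $|V|\le2\tau$.

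\paragraph{The bound on $\Theta_K$.}
For fixed $z<1$, $h_\alpha(z)\to z$ as $\alpha\to1$. So for any $\eta>0$ and small $\delta$, we have $J(m)\ge1-m-\eta$ on $[0,1]$. The function $\sum_v(1-m_v)+\gep\sum_{uv\in K}m_um_v$ is affine in each variable. Its minimum is thus attained on $\{0,1\}^V$, where it is at least $\gep\tau$. Hence $\Theta_K\ge(\gep-2\eta)\tau$.

\paragraph{The bound on $\theta_K$.}
Let $\delta\le\frac12$ and $R=\delta^{1/6}$. Let $f\in\cF_K$ have norm $1$, and let $\langle\cdot\rangle$ denote expectation under $f^2\mu^V$. Consider the random set $B=\{v:r_v<R\}$. For each possible value of $B$, fix a maximal matching $\mathcal M(B)$ of the graph induced by $K$ on $B$. The set $V\setminus B$ together with the endpoints of $\mathcal M(B)$ is a vertex cover, so
\begin{equation}\label{e:match}
\tau\le\langle|V\setminus B|\rangle+2\langle|\mathcal M(B)|\rangle .
\end{equation}
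Markov's inequality gives $\mu([R,\infty))\le\delta/R^2=\delta^{2/3}$. Subtracting from $f$ its mean in the variable $r_v$ and using the Poincar\'e inequality, we get $\|f\ind_{\{r_v\ge R\}}\|\le\cE_v(f)^{1/2}+\delta^{1/3}$. Therefore
\[
\langle|V\setminus B|\rangle\le\big(\cE(f)^{1/2}+\delta^{1/3}\sqrt{2\tau}\big)^2 .
\]
Next, if $g(0)=0$, then $g(S)^2\le\frac{S^{2\gep}}{2\gep}\int_0^Sg'(s)^2s^{1-2\gep}\dd s$. Integrate this along the rays of the square $[0,R]^2$, on which the Gaussian factor lies in $[e^{-1},1]$. For smooth $g$ vanishing at the corner, this gives
\[
\int_{[0,R]^2}g^2\,\dd\mu^2\le3R^2\int_{[0,R]^2}|\nabla g|^2\,\dd\mu^2 .
\]
The set on which $B$ takes a given value is a product set, and the edges of $\mathcal M(B)$ are disjoint. Applying the last inequality to each such set and edge gives $\langle|\mathcal M(B)|\rangle\le6\delta^{1/3}\cE(f)$. With \eqref{e:match}, we conclude that $\theta_K\ge(1-C\delta^{1/3})\tau$.

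\subsection{Conclusion of the proof of Theorem~\ref{t:main}}

Part (a) follows from \eqref{e:liminf} and \eqref{e:limsup}, and part (b) was proved in Section~\ref{s:zero}.

For (c), we may pass to subsequences and use (a), so we can assume that $1-\delta_j$ is bounded below. Given $\eta>0$, Theorem~\ref{t:red} and Lemma~\ref{l:J}(ii) provide $D$, independent of $j$, such that both $\theta_{K_j}$ and $\Theta_{K_j}$ are at least $(1-\eta)(1-\frac12\delta_j)\tau_D(K_j)$. Comparing with \eqref{e:cover} proves (c).

Finally, by (a) there is $\gep_0>0$ such that $\frac12\Theta_K\le\theta_K\le2\Theta_K$ for all $K$ when $\gep\le\gep_0$. Suppose that $\gep>\gep_0$. A maximal matching of $K$ has at least $\tau/2$ edges. By independence, each of them contributes $\gep$ to $\theta_K$. By Lemma~\ref{l:J}(i) with $\eta=\frac12$, each contributes at least $\min(\alpha/2,\gep/32^2)$ to $\Theta_K$. Together with \eqref{e:cover}, this shows that both quantities are comparable to $\tau$, with universal constants.\qed

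\appendix

\section{Calculations from Section~\ref{s:reg}}\label{s:app}

We prove Lemma~\ref{l:two}. Here $h=h_{1/2}$ and $J=J_{1/2}$. Define $M$ on $[0,\infty)$ by $M(h(z))=1/h'(z)$. Then $M(y)$ is the unique minimiser of $J(m)+ym$ on $[0,1]$, and $J''(M(y))=1/|M'(y)|$. Let $g=\lambda M$. If $(a,b)$ minimises $\Psi_\lambda$, then $g(\lambda a)=\lambda b$ and $g(\lambda b)=\lambda a$.

\paragraph{The fixed point.}
The decreasing map $g$ has a unique fixed point $y_0=h(z)$, where $h(z)h'(z)=\lambda$. At this point,
\[
|g'(y_0)|=\frac{hh''}{h'^2}=1+\frac{(\log h)''}{((\log h)')^2}.
\]
The function
\[
(\log h)'(z)=\frac1z+\psi(1-z)-\psi(\tfrac12-z)=\frac1z+\sum_{k\ge0}\frac{1/2}{(k+\frac12-z)(k+1-z)}
\]
is strictly convex on $(0,\frac12)$ and infinite at both ends. Its derivative thus has a single zero, which is $z_c$. Since $hh'$ is increasing, $|g'(y_0)|\le1$ if and only if $\lambda\le\lambda_c$.

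\paragraph{The Schwarzian derivative.}
We claim that $|M'|^{-1/2}$ is strictly convex, that is, $M$ has negative Schwarzian derivative. As $|M'(h(z))|=h''/h'^3$, differentiating twice shows that the second derivative of $|M'|^{-1/2}$ has the sign of
\begin{equation}\label{e:schw}
h''^2\big(2h'h'''-3h''^2\big)+h'^2\big(3h'''^2-2h''h''''\big).
\end{equation}
By \eqref{e:series}, $h^{(i)}=i!\,S_{i+1}$ for $i\ge1$, where
\[
S_i=\sum_{k\ge0}c_kx_k^i,\qquad x_k=\frac1{k+\frac12-z},\qquad c_k>0,\qquad c_0=\frac1{2\pi}.
\]
The first bracket in \eqref{e:schw} equals $12(S_2S_4-S_3^2)\ge0$. The second equals $12(9S_4^2-8S_3S_5)$. Since $S_5\le x_0S_4$, it is enough to prove that $9S_4>8x_0S_3$.

Put $q_k=x_k/x_0$ and $p_k=c_kx_k^2/S_2$, so that $\sum_kp_k=1$. For $k\ge1$, $q_k$ is at most $\frac13$ and decreases with $z$. Hence $p_0$ increases with $z$. At $z=0$ we have $S_2=h'(0)=1$, so $p_0\ge2/\pi>5/8$. As $q(8-9q)\le\frac53$ on $[0,\frac13]$,
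\[
\frac{9S_4-8x_0S_3}{x_0^2S_2}=\sum_kp_kq_k(9q_k-8)\ge p_0-\tfrac53(1-p_0)>0 .
\]
This proves the claim.

\paragraph{Conclusion.}
We use a classical argument from interval dynamics \cite{Si}. A negative Schwarzian derivative is preserved by composition, so $((g\circ g)')^{-1/2}$ is strictly convex. Thus $(g\circ g)'$ takes the value $1$ at most twice, and $g\circ g$ has at most three fixed points. So $g$ has at most one cycle of period two.

Such a cycle straddles $y_0$. By the mean value theorem, $(g\circ g)'$ then equals $1$ on both sides of $y_0$, and strict convexity forces $|g'(y_0)|>1$. For $\lambda\le\lambda_c$, the only possible minimiser of $\Psi_\lambda$ is therefore $(y_0/\lambda,y_0/\lambda)$. For $\lambda>\lambda_c$, we have $J''(y_0/\lambda)<\lambda$, so this point is a saddle. The minimisers are then the two points given by the unique cycle of period two.\qed

\end{document}
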